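# A short proof of the Dirichlet decoupling for Robin eigenvalues in polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalile, Ourmières-Bonafos and Pankrashkin showed that, in a polygon with concave or non-resonant corners, the side-induced eigenvalues of a strongly attractive Robin Laplacian are governed by the Dirichlet Laplacians on the sides. We derive this theorem from the min-max principle, a trace inequality and a separation of variables in rectangles. The argument improves the remainder from $\mathcal O(\log\alpha/\sqrt\alpha)$ to $\mathcal O(\log^2\alpha/\alpha)$, where $\alpha$ is the Robin parameter. It also extends to curvilinear polygons with no restriction on the curvature.

## 1. Introduction

### 1.1. Problem setting and previous results

For a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ and $\alpha>0$, let $R^\Omega_\alpha$ be the self-adjoint operator in $L^2(\Omega)$ generated by the form
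$$
\int_\Omega|\nabla u|^2\,dx-\alpha\int_{\partial\Omega}u^2\,ds,\qquad u\in H^1(\Omega).
$$
It acts as $-\Delta$ with the boundary condition $\partial_\nu u=\alpha u$, where $\nu$ is the outer unit normal. The behavior of its eigenvalues $E_n(R^\Omega_\alpha)$ as $\alpha\to+\infty$ has been studied since the work of Lacey, Ockendon and Sabina [7]; see the survey by Bucur, Freitas and Kennedy [2].

For smooth domains, Pankrashkin and Popoff [12] reduced the problem to a Schrödinger operator on $\partial\Omega$ whose potential is $-\alpha$ times the curvature. In the presence of corners, Levitin and Parnovski [8] expressed the leading term of the first eigenvalue through Robin Laplacians in infinite sectors. These model operators were analyzed by Khalile and Pankrashkin [6]. Khalile [4] showed that each of their discrete eigenvalues produces a *corner-induced* eigenvalue of $R^\Omega_\alpha$.

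The remaining eigenvalues are called *side-induced*. Pankrashkin [9] found their asymptotics in the exterior of a convex polygon, using a technique developed by Post [13] for thin waveguides. Convex corners were included by Khalile, Ourmières-Bonafos and Pankrashkin [5] under a non-resonance condition. Benhellal, Körner and Pankrashkin [1] adapted this condition to $\delta$-interactions, and Pankrashkin [11] recently determined all angles which satisfy it. Our purpose is to give a short proof of the main theorem of [5], for which we know of no proof other than the original one.

### 1.2. Main results

For $\theta\in(0,\pi)$ let $\mathcal S_\theta:=\{x\in\mathbb R^2:|\arg(x_1+\mathrm ix_2)|<\theta\}$, and let $T_\theta$ be the Laplacian in $\mathcal S_\theta$ with the condition $\partial_\nu u=u$. Denote by $\kappa(\theta)$ the number of its eigenvalues below $-1$, counted with multiplicities. This number is finite, and it vanishes for $\theta\ge\frac\pi2$, see [6].

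For $\theta<\frac\pi2$ and $r>0$ consider the quadrangle
$$
\mathcal S^r_\theta:=\{x\in\mathcal S_\theta:\ x_1\cos\theta+|x_2|\sin\theta<r\}.
$$
Two of its sides lie on $\partial\mathcal S_\theta$ and have length $r$. The other two are orthogonal to $\partial\mathcal S_\theta$ and have length $r\tan\theta$. Let $N^r_\theta$ be the Laplacian in $\mathcal S^r_\theta$ with $\partial_\nu u=u$ on the first pair of sides and the Neumann condition on the second pair. Following [5], we call $\theta$ *non-resonant* if there is $C>0$ such that
$$
E_{\kappa(\theta)+1}(N^r_\theta)\ge-1+C/r^2\quad\text{for all large }r. \tag{1.1}
$$

Let $\Omega$ be a polygon with cyclically numbered vertices $A_1,\dots,A_M$, interior angles $2\theta_j\in(0,2\pi)\setminus\{\pi\}$ and side lengths $\ell_j=|A_{j+1}-A_j|$. A half-angle $\theta_j$ is *concave* if $\theta_j>\frac\pi2$ and *convex* otherwise. Put
$$
K:=\kappa(\theta_1)+\dots+\kappa(\theta_M),\qquad D_j:=\text{the Dirichlet Laplacian on }(0,\ell_j).
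$$

**Theorem 1.1.** *Suppose that every $\theta_j$ is concave or non-resonant. Then, for each fixed $n\in\mathbb N$ and $\alpha\to+\infty$,*
$$
E_{K+n}(R^\Omega_\alpha)=-\alpha^2+E_n\Big(\bigoplus_{j=1}^M D_j\Big)+\mathcal O\Big(\frac{\log^2\alpha}{\alpha}\Big).
$$

This is [5, Theorem 1.1] with the same hypotheses and a smaller remainder. According to [11], condition (1.1) fails exactly for $\theta=\pi/(4k+2)$, $k=1,2,\dots$, but we do not use this fact.

The difficult part is the lower bound. In [5] it is proved in the orthogonal complement of the first $K$ eigenfunctions of $R^\Omega_\alpha$. To make use of (1.1) there, these eigenfunctions must be compared with those of the quadrangles. That step requires eigenvalue asymptotics in truncated sectors, Agmon estimates, and the Helffer–Sjöstrand bound on the distance between subspaces. The Dirichlet conditions are then produced by an identification operator in the manner of [13].

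Two observations replace all of this.

1. The min-max principle allows one to impose *any* $K$ linear conditions. We impose orthogonality to the low eigenfunctions of the quadrangles themselves. No information about these functions, or about the eigenfunctions of $R^\Omega_\alpha$, is then needed.
2. Under these conditions, the energy in a corner dominates $\beta$ times the squared trace on its boundary, with $\beta$ of order $\alpha/\log^2\alpha$. We hand this trace term over to the rectangles adjacent to the corner. There it becomes a strongly repulsive Robin condition on the short sides. The variables still separate, and the eigenvalues are within $\mathcal O(1/\beta)$ of the Dirichlet ones.

We take from [5] the decomposition of $\Omega$, the Dirichlet bracketing for the upper bound, and the idea of turning (1.1) into a trace bound [5, Subsection 3.3]. All of these are proved below. Improving a Neumann decoupling by opposite boundary terms on the two sides of a cut is a classical device for lower bounds; compare Hersch [3]. A related argument of Pankrashkin [10] uses the spectral gap in the center of a waveguide to absorb a small potential before bracketing.

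The method also applies to *curvilinear polygons*. Here the sides are $C^3$ arcs of lengths $\ell_j$, still meeting at angles $2\theta_j\in(0,2\pi)\setminus\{\pi\}$. Let $H_j:[0,\ell_j]\to\mathbb R$ be their curvatures, with the sign chosen so that $H_j\ge0$ for convex $\Omega$. Set
$$
h_j:=\max H_j,\qquad H_*:=\max_j h_j,\qquad \mathcal J_*:=\{j:h_j=H_*\}.
$$

**Theorem 1.2.** *Let $\Omega$ be a curvilinear polygon whose half-angles are concave or non-resonant. Then, for each fixed $n\in\mathbb N$ and $\alpha\to+\infty$,*
$$
E_{K+n}(R^\Omega_\alpha)=-\alpha^2-\tfrac12H_*^2+E_n\Big(\bigoplus_{j\in\mathcal J_*}(D_j-\alpha H_j)\Big)+\mathcal O(\varepsilon),
$$
*where one can take*

- *(a) $\varepsilon=\log^2\alpha/\alpha$ if all $H_j$ are constant;*
- *(b) $\varepsilon=1$ if no $H_j$ takes the value $H_*$ at $0$ or $\ell_j$;*
- *(c) $\varepsilon=\log^2\alpha$ in all cases.*

Cases (a) and (b) were treated in [5], the first with the remainder $\mathcal O(\log\alpha/\sqrt\alpha)$. Case (c) gives the formula left open in [5, Subsection 6.2].

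Section 2 collects three elementary inequalities, and Section 3 deals with a single corner. Theorem 1.1 is proved in Section 4. Section 5 contains the additional computations for curved sides and is not needed for Theorem 1.1. In Section 6 we comment on the remainder and on the hypothesis.

## 2. Preliminaries

### 2.1. Notation and min-max principle

All functions are real-valued. Throughout, $\alpha$ is large and
$$
\delta:=\frac{3\log\alpha}{\alpha}.
$$
The letters $c,C$ denote positive constants. They may depend on $\Omega$ and on the index of an eigenvalue, but not on $\alpha$.

Let $a$ be a closed lower semibounded quadratic form with discrete spectrum $E_1(a)\le E_2(a)\le\cdots$. We use the min-max principle as follows.

- **(M1)** If $a[u]\le\mu\|u\|^2$ on an $n$-dimensional subspace of the form domain, then $E_n(a)\le\mu$.
- **(M2)** If $a[u]\ge\mu\|u\|^2$ on a subspace of codimension at most $n-1$ in the form domain, then $E_n(a)\ge\mu$.

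For $\mu=E_n(a)$ both subspaces exist: take the span of the first $n$ eigenfunctions and the orthogonal complement of the first $n-1$, respectively. An operator and its form are denoted by the same letter.

### 2.2. A trace estimate

**Lemma 2.1.** *Let $U\subset\mathbb R^2$ be a fixed bounded convex domain and $V=\delta U$. Then*
$$
3\alpha\int_{\partial V}u^2\,ds\le\int_V|\nabla u|^2\,dx+C\alpha^2\int_Vu^2\,dx,\qquad u\in H^1(V).
$$

*Proof.* After a translation we may assume $0\in U$. Then $x\cdot\nu\ge c\delta$ on $\partial V$ and $|x|\le C\delta$ in $V$, so
$$
c\delta\int_{\partial V}u^2\,ds\le\int_V\operatorname{div}(u^2x)\,dx\le\int_V\big(2u^2+2C\delta|u||\nabla u|\big)\,dx .
$$
Multiply by $3\alpha/(c\delta)$, and use $1/\delta\le\alpha$ and $2ab\le a^2+b^2$. ∎

### 2.3. One-dimensional model operators

The first model describes the direction normal to a side. For $a,L>0$ and $f\in H^1(0,L)$ put
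$$
\tau_{a,L}[f]:=\int_0^L(f'^2+a^2f^2)\,dt-af(0)^2=\int_0^L(f'+af)^2\,dt-af(L)^2. \tag{2.1}
$$

**Lemma 2.2.** *One has $E_1(\tau_{a,L})\ge-a^2/\sinh^2(aL)$ and $E_2(\tau_{a,L})\ge a^2$.*

*Proof.* The second bound follows from (M2) with the condition $f(0)=0$. An eigenvalue $a^2-k^2$ with $k>0$ has the eigenfunction $\cosh k(L-t)$, and the boundary condition at $0$ reads $k=a\coth(kL)$. Hence $k>a$, and therefore $k\le a\coth(aL)$. ∎

For upper bounds we use the function $\varphi(t):=e^{-\alpha t}-e^{-\alpha\delta}$ on $(0,\delta)$. It satisfies $\varphi(\delta)=0$, $\varphi'+\alpha\varphi=-\alpha^{-2}$ and $\|\varphi\|^2\ge c/\alpha$. By (2.1),
$$
\tau_{\alpha,\delta}[\varphi]=\delta\alpha^{-4}\le\delta\|\varphi\|^2. \tag{2.2}
$$

The second model describes the direction along a side. For a bounded interval $I$ and $\beta>0$ put
$$
\sigma_{I,\beta}[f]:=\int_If'^2\,ds+\beta\sum_{s\in\partial I}f(s)^2,\qquad f\in H^1(I).
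$$

**Lemma 2.3.** *For all $m\in\mathbb N$ one has $E_m(\sigma_{I,\beta})\ge\pi^2m^2/(|I|+2/\beta)^2$.*

*Proof.* Prolong $I$ by $1/\beta$ at each end, and continue $f$ linearly so that it vanishes at the new endpoints. The extension $\tilde f$ satisfies $\|\tilde f'\|^2=\sigma_{I,\beta}[f]$ and $\|\tilde f\|\ge\|f\|$. Now apply (M1) to the Dirichlet Laplacian on the longer interval, using the extensions of the first $m$ eigenfunctions of $\sigma_{I,\beta}$. ∎

## 3. Analysis in truncated sectors

With a half-angle $\theta$ we associate the set $V\subset\mathcal S_\theta$ given by
$$
V:=\begin{cases}\mathcal S_\theta^{\delta\cot\theta},&\theta<\frac\pi2,\\[2pt] \mathcal S_{\theta-\pi/2}\cap\{|x|<\delta\},&\theta>\frac\pi2.\end{cases}
$$
In both cases $V$ is the dilation by $\delta$ of a fixed convex domain. Its boundary contains two segments of length $\delta$, one orthogonal to each boundary ray of $\mathcal S_\theta$. On $H^1(V)$ consider the forms
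$$
\begin{aligned}
q_V[u]&:=\int_V\big(|\nabla u|^2+\alpha^2u^2\big)\,dx-\alpha\int_{\partial V\cap\partial\mathcal S_\theta}u^2\,ds,\\
p_V[u]&:=\int_V\big(|\nabla u|^2+\alpha^2u^2\big)\,dx+\alpha\int_{\partial V}u^2\,ds.
\end{aligned}
$$

**Lemma 3.1.** *Let $\theta$ be concave or non-resonant. There is $c_0>0$ such that, for all large $\alpha$:*

- *(a) $q_V\ge c_0(\alpha\delta)^{-2}\,p_V$ on a subspace $F\subset H^1(V)$ of codimension $\kappa(\theta)$;*
- *(b) $q_V\le-c_0\,p_V$ on a subspace $G\subset H^1(V)$ of dimension $\kappa(\theta)$ whose elements vanish on $\partial V\setminus\partial\mathcal S_\theta$.*

*Proof.* (a) Let $\theta$ be non-resonant and $r:=\alpha\delta\cot\theta$, so that $r\to+\infty$. The dilation $x\mapsto\alpha x$ and (1.1) give
$$
E_{\kappa(\theta)+1}(q_V)=\alpha^2\big(E_{\kappa(\theta)+1}(N_\theta^r)+1\big)\ge c/\delta^2.
$$
Thus $\|u\|^2\le C\delta^2q_V[u]$ on a subspace $F$ of codimension $\kappa(\theta)$. For concave $\theta$ the same holds with $F=H^1(V)$, because $q_V$ has no boundary term and $\alpha\delta\ge1$. For $u\in F$, Lemma 2.1 now yields
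$$
p_V[u]-2q_V[u]\le3\alpha\int_{\partial V}u^2\,ds-\int_V|\nabla u|^2\,dx\le C\alpha^2\|u\|^2\le C(\alpha\delta)^2q_V[u].
$$

(b) Only $\theta<\frac\pi2$ needs a proof. The form $T_\theta+1$ is continuous on $H^1(\mathcal S_\theta)$, and it is negative definite on the span of $\kappa(\theta)$ eigenfunctions. Functions with bounded support are dense in $H^1(\mathcal S_\theta)$. Approximating a basis, we obtain a fixed space $G_1$ of dimension $\kappa(\theta)$ on which $T_\theta+1$ is still negative definite, and whose elements vanish for $|x|\ge r_0$ with some $r_0>0$.

Put $G:=\{\psi(\alpha\,\cdot):\psi\in G_1\}$. Since $r_0/\alpha<\delta\cot\theta$, these functions vanish on $\mathcal S_\theta\setminus V$ and near $\partial V\setminus\partial\mathcal S_\theta$. By scaling, $-q_V[\psi(\alpha\,\cdot)]$ and $p_V[\psi(\alpha\,\cdot)]$ do not depend on $\alpha$. They are positive definite forms on the finite-dimensional space $G_1$, so they are comparable. ∎

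## 4. Robin eigenvalues in polygons: Proof of Theorem 1.1

### 4.1. Decomposition of a polygon

Near $A_j$ the polygon coincides with a copy of $\mathcal S_{\theta_j}$. Let $V_j\subset\Omega$ be the corresponding copy of $V$. Let $F_j,G_j$ be the subspaces from Lemma 3.1, with one constant $c_0$ for all $j$.

Set $\lambda_j:=\delta\cot\theta_j$ for convex $\theta_j$ and $\lambda_j:=0$ for concave $\theta_j$. Along the $j$th side we use the arc length $s$ counted from $A_j$ and the inner normal coordinate $t$. In these coordinates define
$$
I_j:=(\lambda_j,\ell_j-\lambda_{j+1}),\qquad W_j:=I_j\times(0,\delta),\qquad\Sigma_j:=\partial I_j\times(0,\delta).
$$
Thus $W_j$ is a thin rectangle and $\Sigma_j$ is the union of its short sides. For small $\delta$ the following properties hold:

- the sets $V_j$ and $W_j$ are pairwise disjoint subsets of $\Omega$;
- their boundaries cover $\partial\Omega$, and overlap on it in finitely many points only;
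- the sets $\Sigma_j$ are pairwise disjoint and lie in $\bigcup_k\partial V_k$.

Put $W:=\bigcup_jW_j$, and let $\Omega_0$ be the part of $\Omega$ outside all $V_j$ and $W_j$. For $U\in\{\Omega,V_j,W_j\}$ write
$$
q_U[u]:=\int_U\big(|\nabla u|^2+\alpha^2u^2\big)\,dx-\alpha\int_{\partial U\cap\partial\Omega}u^2\,ds.
$$
Then $q_\Omega$ is the form of $R_\alpha^\Omega+\alpha^2$, and
$$
q_\Omega[u]\ge\sum_jq_{V_j}[u]+\sum_jq_{W_j}[u]+\alpha^2\int_{\Omega_0}u^2\,dx. \tag{4.1}
$$

### 4.2. Dirichlet–Robin bracketing

Set
$$
\beta:=\frac{c_0}{\alpha\delta^2}=\frac{c_0\,\alpha}{9\log^2\alpha},\qquad\text{so that}\qquad\frac1\alpha\le\delta\le\frac1\beta .
$$
On each rectangle we consider two forms. The first is
$$
b_j[u]:=q_{W_j}[u]+\beta\int_{\Sigma_j}u^2\,dt,\qquad u\in H^1(W_j).
$$
The second, $d_j$, is the restriction of $b_j$ to the functions vanishing on $\partial W_j\setminus\partial\Omega$.

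**Proposition 4.1.** *For large $\alpha$ and all $n\in\mathbb N$,*
$$
\min\Big\{E_n\Big(\bigoplus_jb_j\Big),\ \alpha\beta\Big\}\le E_{K+n}(R^\Omega_\alpha)+\alpha^2\le\max\Big\{E_n\Big(\bigoplus_jd_j\Big),\ -c_0\alpha^2\Big\}.
$$

*Proof.* Let $u\in H^1(\Omega)$ satisfy $u|_{V_j}\in F_j$ for all $j$. This amounts to $K$ linear conditions. By Lemma 3.1(a),
$$
q_{V_j}[u]\ge\frac\beta\alpha\,p_{V_j}[u]\ge\alpha\beta\int_{V_j}u^2\,dx+\beta\int_{\partial V_j}u^2\,ds .
$$
Insert this into (4.1). The boundaries $\partial V_j$ contain all the short sides of the rectangles, and $\alpha^2\ge\alpha\beta$. Therefore
$$
q_\Omega[u]\ge\sum_jb_j[u]+\alpha\beta\int_{\Omega\setminus W}u^2\,dx .
$$
After imposing $n-1$ further linear conditions on $u|_W$, we have $\sum_jb_j[u]\ge E_n(\bigoplus_jb_j)\int_Wu^2\,dx$. The lower bound follows from (M2).

For the upper bound, take the spaces $G_j$ and the span of the first $n$ eigenfunctions of $\bigoplus_jd_j$, and extend all these functions by zero. The extensions belong to $H^1(\Omega)$ and span a space of dimension $K+n$. On $G_j$ we have $q_\Omega[u]\le-c_0\alpha^2\|u\|^2$ by Lemma 3.1(b). The sets $V_1,\dots,V_M,W$ are disjoint, so there are no cross terms, and (M1) applies. ∎

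### 4.3. Separation of variables

Fix $m\in\mathbb N$. The eigenvalues of $b_j$ are the sums $E_i(\sigma_{I_j,\beta})+E_k(\tau_{\alpha,\delta})$ with $i,k\in\mathbb N$. By Lemma 2.2, the sums with $k\ge2$ are at least $\alpha^2$, and $E_1(\tau_{\alpha,\delta})\ge-C\alpha^{-4}$. Lemma 2.3 and $|I_j|\le\ell_j$ then give, for large $\alpha$,
$$
E_m(b_j)\ge\frac{\pi^2m^2}{(\ell_j+2/\beta)^2}-C\alpha^{-4}\ge E_m(D_j)-\frac C\beta .
$$
For $d_j$ we use the test functions $f(s)\varphi(t)$ with $f\in H_0^1(I_j)$. By (M1) and (2.2),
$$
E_m(d_j)\le\frac{\pi^2m^2}{|I_j|^2}+\delta\le E_m(D_j)+C\delta .
$$
The $n$th eigenvalue of a direct sum is the $n$th smallest among the first $n$ eigenvalues of all the summands. Hence these bounds for $m\le n$, together with Proposition 4.1, give
$$
E_n\Big(\bigoplus_jD_j\Big)-C\,\frac{\log^2\alpha}\alpha\le E_{K+n}(R_\alpha^\Omega)+\alpha^2\le E_n\Big(\bigoplus_jD_j\Big)+C\,\frac{\log\alpha}\alpha .
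$$
Theorem 1.1 is proved. ∎

## 5. Robin eigenvalues in curvilinear polygons

Let $\gamma_j$ be the arc length parametrization of the $j$th side and $\nu_j$ the outer unit normal, so that $\nu_j'=H_j\gamma_j'$. We use the tubular coordinates $\Phi_j(s,t):=\gamma_j(s)-t\nu_j(s)$. They are of class $C^2$, and the Euclidean metric takes the form $(1-tH_j)^2ds^2+dt^2$.

### 5.1. Decomposition of curvilinear polygons

At a concave vertex we keep the circular sector $V_j$ between the two inner normals. At a convex vertex we use the curvilinear bisector, as in [5, Appendix A].

Place the vertex at the origin, with tangent sector $\mathcal S_\theta$, and put
$$
e_\pm:=(\cos\theta,\pm\sin\theta),\qquad e_\pm^\perp:=(\sin\theta,\mp\cos\theta).
$$
Prolong the two sides slightly beyond the vertex. Let $\Phi_\pm$ be their tubular coordinates with $s$ counted from the vertex, so that $\Phi_\pm(s,t)=se_\pm+te_\pm^\perp+\mathcal O(s^2+t^2)$. By the implicit function theorem there are $C^2$ functions $s_\pm$, defined near $0$, with
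$$
\Phi_+(s_+(t),t)=\Phi_-(s_-(t),t),\qquad s_\pm(0)=0,\qquad s_\pm'(0)=\cot\theta .
$$
For small $x=se_\pm+te_\pm^\perp$ in the half-plane $\pm x_2\ge0$ define
$$
\Psi(x):=\Phi_\pm\big(s_\pm(s\tan\theta),\,t\big).
$$
The two definitions agree on the line $x_2=0$, where $t=s\tan\theta$. On each half-plane, $\Psi'(x)=\mathrm{Id}+\mathcal O(|x|)$. Hence $\Psi$ is a bi-Lipschitz map between neighborhoods of the origin. It sends the boundary rays of $\mathcal S_\theta$ to the two sides, and so it maps $\mathcal S_\theta$ locally onto $\Omega$.

We set $V_j:=\Psi(V)$. Near the origin, $\Psi$ maps the half-strips $\{s>\delta\cot\theta,\ 0<t<\delta\}$ adjacent to $V$ onto the sets $\Phi_\pm(\{s>s_\pm(\delta),\ 0<t<\delta\})$. Accordingly, let $I_j$ be the interval $(0,\ell_j)$ shortened by the relevant $s_\pm(\delta)=\mathcal O(\delta)$ at each convex end. Put
$$
W_j:=\Phi_j\big(I_j\times(0,\delta)\big),\qquad\Sigma_j:=\Phi_j\big(\partial I_j\times(0,\delta)\big).
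$$
The three properties listed in Subsection 4.1 then hold.

The change of variables $\Psi$ multiplies each integral in $q_V$ and $p_V$ by a factor $1+\mathcal O(\delta)$, so it changes both forms by $\mathcal O(\delta)\,p_V$. Since $\delta=o((\alpha\delta)^{-2})$, Lemma 3.1 holds for $V_j$ with a smaller $c_0$. Consequently, *Proposition 4.1 remains valid, with the same proof.*

### 5.2. Estimates for side neighborhoods

Fix $j$ and omit it from the notation. Let $D_J$ denote the Dirichlet Laplacian on an interval $J$, and put
$$
P(s):=\alpha\big(h-H(s)\big)\ge0,\qquad z:=\alpha h+\tfrac12h^2 .
$$

**Lemma 5.1.** *For each fixed $m\in\mathbb N$,*
$$
(1-C\delta)E_m(\sigma_{I,\beta}+P)-\frac C\beta\le E_m(b)+z\le E_m(d)+z\le(1+C\delta)E_m(D_I+P)+\frac C\beta .
$$

*Proof.* The middle inequality holds because $d$ is a restriction of $b$. Let $w:=u\circ\Phi$, $\rho:=1-tH(s)$ and $g(t):=\alpha-h^2t/2$. For fixed $s$, an integration by parts gives
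$$
\int_0^\delta\rho w_t^2\,dt-\alpha w^2\big|_{t=0}=\int_0^\delta\rho\big[(w_t+gw)^2-Qw^2\big]\,dt-\rho gw^2\big|_{t=\delta},
$$
where
$$
Q:=g^2-g'+\frac{Hg}\rho=\alpha^2+z-\big(1+t(h+H)\big)P+\mathcal O(\alpha\delta^2).
$$
Substitute $w=e^{h^2t^2/4}v$, so that $w_t+gw=e^{h^2t^2/4}(v_t+\alpha v)$. Since $\alpha\delta^2=c_0/\beta$, we obtain
$$
\begin{aligned}
q_{W_j}[u]+z\|u\|^2={}&\int_I\int_0^\delta\big[\omega_1v_s^2+\omega_2Pv^2+\omega_3(v_t+\alpha v)^2\big]\,dt\,ds\\
&-\alpha\int_I\omega_4\,v(s,\delta)^2\,ds+\mathcal O(1/\beta)\|v\|^2 .
\end{aligned}\tag{5.1}
$$
Here the coefficients satisfy $\omega_i=1+\mathcal O(\delta)$ uniformly, and $\|v\|$ is the norm in $L^2(I\times(0,\delta))$. Moreover, $\|u\|^2=(1+\mathcal O(\delta))\|v\|^2$ and $w^2\ge v^2$.

The upper bound follows from (5.1) and (2.2) by taking $v=f(s)\varphi(t)$ with $f\in H^1_0(I)$.

For the lower bound, (5.1) and (2.1) give
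$$
b[u]+z\|u\|^2\ge(1-C\delta)\,\tilde b[v]-\frac C\beta\|v\|^2 .
$$
Here $\tilde b$ is the form with separated variables whose longitudinal part is $\sigma_{I,\beta}+P$ and whose transverse part is
$$
\begin{aligned}
\tilde\tau[f]&:=\tau_{\alpha,\delta}[f]-\frac\alpha2f(\delta)^2\\
&=\tau_{\alpha,\delta/2}[f]+\tau_{\alpha/2,\delta/2}[f(\delta-\cdot)]+\frac{3\alpha^2}4\int_{\delta/2}^\delta f^2\,dt .
\end{aligned}
$$
By Lemma 2.2, the last two terms add up to at least $\frac{\alpha^2}2\int_{\delta/2}^\delta f^2\,dt$. The same lemma applied to the first term then gives $E_1(\tilde\tau)\ge-C/\alpha$ and $E_2(\tilde\tau)\ge\alpha^2/2$. Since $0\le E_m(\sigma_{I,\beta}+P)\le C\alpha$, it follows that
$$
\tilde b\ge-C/\alpha,\qquad E_m(\tilde b)\ge E_m(\sigma_{I,\beta}+P)-C/\alpha .
$$
An application of (M2) completes the proof. ∎

### 5.3. Proof of Theorem 1.2

We continue with a fixed side and a fixed $m$, and put $\mu:=E_m(D+P)$. Then
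$$
\mu-z=E_m(D-\alpha H)-\tfrac12h^2 .
$$
The function $P$ has a zero, and its Lipschitz constant is $\mathcal O(\alpha)$. Test functions supported in an interval of length $\alpha^{-1/3}$ adjacent to that zero show that $0\le\mu\le C\alpha^{2/3}$. We claim that
$$
E_m(\sigma_{I,\beta}+P)\ge\mu-C\varepsilon,\qquad E_m(D_I+P)\le\mu+C\varepsilon \tag{5.2}
$$
in each of the following three situations.

*(a) $H$ is constant and $\varepsilon=\log^2\alpha/\alpha$.* Here $P=0$ and $\mu=\pi^2m^2/\ell^2$, so (5.2) follows from Lemma 2.3 and $|I|=\ell+\mathcal O(\delta)$.

*(b) $H(0)<h$, $H(\ell)<h$ and $\varepsilon=1$.* Choose an open interval $J$ which contains all zeros of $P$ and whose closure lies in $(0,\ell)$. Choose smooth functions $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_0$ is supported in $J$ and $\chi_1$ vanishes near the zeros of $P$. None of these objects depends on $\alpha$.

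Let $X$ be any of the forms $\sigma_{I,\beta}$, $D_I$, $D$. The IMS localization formula gives
$$
(X+P)[f]\ge(D_J+P)[\chi_0f]+c\alpha\|\chi_1f\|^2-C\|f\|^2 .
$$
As above, $E_m(D_J+P)=\mathcal O(\alpha^{2/3})$. Hence (M2) and (M1) yield
$$
E_m(D_J+P)-C\le E_m(X+P)\le E_m(D_J+P),
$$
which implies (5.2). The same argument applies when $X$ is the Neumann Laplacian on $(0,\ell)$. Thus in case (b) of the theorem the Dirichlet conditions may be replaced by Neumann ones, as in [5].

*(c) $H$ is arbitrary and $\varepsilon=\log^2\alpha$.* Extend $P$ continuously by constants outside $[0,\ell]$. Suppose that the endpoints of an interval $J$ lie within $\mathcal O(1/\beta)$ of $0$ and $\ell$. The affine map of $J$ onto $(0,\ell)$ changes the kinetic term by a factor $1+\mathcal O(1/\beta)$ and the potential by $\mathcal O(\alpha/\beta)$. Therefore
$$
E_m(D_J+P)=\mu+\mathcal O(\log^2\alpha).
$$
The choice $J=I$ gives the second inequality in (5.2).

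For the first, let $J$ be $I$ prolonged by $2/\beta$ at each end, and extend functions linearly as in Lemma 2.3. The piece added at $s\in\partial I$ contributes at most $(\beta/2+\|P\|_\infty/\beta)f(s)^2$ to the form $D_J+P$. This is at most $\beta f(s)^2$, because $\|P\|_\infty=o(\beta^2)$. Hence $E_m(\sigma_{I,\beta}+P)\ge E_m(D_J+P)$, and the claim is proved.

In all three situations $\delta\mu+1/\beta=\mathcal O(\varepsilon)$. Lemma 5.1 and (5.2) thus show that both $E_m(b_j)$ and $E_m(d_j)$ equal
$$
E_m(D_j-\alpha H_j)-\tfrac12h_j^2+\mathcal O(\varepsilon). \tag{5.3}
$$
In particular, by (c), they equal $-\alpha h_j+\mathcal O(\alpha^{2/3})$ for every side. For fixed $n$ and large $\alpha$, the minimum and the maximum in Proposition 4.1 are therefore given by their first entries, and only the sides $j\in\mathcal J_*$ contribute to them. In each case of the theorem these sides are in the corresponding situation above. Substituting (5.3) proves Theorem 1.2. ∎

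## 6. Concluding remarks

### 6.1. Size of the remainder

The remainder in Theorem 1.1 is optimal up to the logarithmic factor. To see this, let $\Omega$ be a square of side length $\ell$. Its corners are non-resonant and $K=4$, see [5].

The variables separate. The Laplacian on $(0,\ell)$ with the condition $\partial_\nu f=\alpha f$ at both ends has two eigenvalues exponentially close to $-\alpha^2$. Its third eigenvalue is $k^2$, where $k\ell=\pi+2\arctan(k/\alpha)$. It follows that
$$
E_5(R^\Omega_\alpha)=-\alpha^2+\frac{\pi^2}{\ell^2}+\frac{4\pi^2}{\ell^3\alpha}+\mathcal O(\alpha^{-2}).
$$

### 6.2. Resonant angles

Condition (1.1) enters the proof only in the first step of Lemma 3.1(a). It cannot be dropped, since the conclusion of Theorem 1.1 fails for the equilateral triangle [5, Subsection 6.1]. The argument given here does not identify the effective operator when resonant corners are present.

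## References

[1] B. Benhellal, N. Körner, K. Pankrashkin, *Eigenvalue asymptotics for strong δ-interactions supported on curves with corners*, preprint, arXiv:2512.14393.

[2] D. Bucur, P. Freitas, J. Kennedy, *The Robin problem*, in: Shape optimization and spectral theory (A. Henrot, ed.), De Gruyter Open, 2017, 78–119.

[3] J. Hersch, *Sur la fréquence fondamentale d'une membrane vibrante: évaluations par défaut et principe de maximum*, Z. Angew. Math. Phys. 11 (1960), 387–413.

[4] M. Khalile, *Spectral asymptotics for Robin Laplacians on polygonal domains*, J. Math. Anal. Appl. 461 (2018), 1498–1543.

[5] M. Khalile, T. Ourmières-Bonafos, K. Pankrashkin, *Effective operators for Robin eigenvalues in domains with corners*, Ann. Inst. Fourier 70 (2020), 2215–2301; arXiv:1809.04998.

[6] M. Khalile, K. Pankrashkin, *Eigenvalues of Robin Laplacians in infinite sectors*, Math. Nachr. 291 (2018), 928–965.

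[7] A. A. Lacey, J. R. Ockendon, J. Sabina, *Multidimensional reaction diffusion equations with nonlinear boundary conditions*, SIAM J. Appl. Math. 58 (1998), 1622–1647.

[8] M. Levitin, L. Parnovski, *On the principal eigenvalue of a Robin problem with a large parameter*, Math. Nachr. 281 (2008), 272–281.

[9] K. Pankrashkin, *On the Robin eigenvalues of the Laplacian in the exterior of a convex polygon*, Nanosyst. Phys. Chem. Math. 6 (2015), 46–56; arXiv:1411.1956.

[10] K. Pankrashkin, *Eigenvalue inequalities and absence of threshold resonances for waveguide junctions*, J. Math. Anal. Appl. 449 (2017), 907–925; arXiv:1606.09620.

[11] K. Pankrashkin, *Non-resonant angles in a Robin eigenvalue problem*, preprint, arXiv:2610.13601.

[12] K. Pankrashkin, N. Popoff, *An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter*, J. Math. Pures Appl. 106 (2016), 615–650.

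[13] O. Post, *Branched quantum wave guides with Dirichlet boundary conditions: the decoupling case*, J. Phys. A 38 (2005), 4917–4931.
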